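\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ent}{\mathbf{H}}
\DeclareMathOperator{\Fol}{Fol}

\title[Soluble groups and the profinite genus]{Soluble groups of derived
length three \\ and the profinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The genus of a finitely generated, residually finite group consists
  of the isomorphism classes of all such groups that share its finite
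  quotients.  It is countable for metabelian groups, and it can be
  uncountable for soluble groups of derived length~$4$.  Nikolov and
  Segal asked what happens in derived length~$3$.

  We answer their question by placing $2^{\aleph_0}$ pairwise
  non-isomorphic, $2$-generated, torsion-free, centre-by-metabelian
  groups in a single genus.  They are central extensions of
  $C_\infty \wr C_\infty$, twisted by a cyclotomic unit at infinitely
  many primes.  As a consequence we determine which varieties of
  polynilpotent groups, and of centre-by-polynilpotent groups, contain
  an uncountable genus.

  A second construction gives $2^{\aleph_0}$ torsion-free, residually
  finite, soluble groups of derived length~$3$ that have the same
  finite quotients and the same first-order theory, although no two of
  them are quasi-isometric.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} of a finitely generated, residually finite group $G$
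is the set of isomorphism classes of finitely generated, residually
finite groups that have the same finite quotients as~$G$;
see~\cite{GrZa11}.  By~\cite{DFPR82}, it amounts to the same to ask
for isomorphic profinite completions.  A law holds in $G$ exactly when
it holds in all finite quotients of~$G$, so a variety that contains
$G$ contains its whole genus.

Pickel~\cite{Pi71} proved that nilpotent groups have finite genus, and
Grunewald, Pickel and Segal~\cite{GPS80} extended this to virtually
polycyclic groups.  The genus of a metabelian group can be
infinite~\cite{Pi74}.  It is always countable, because by a theorem of
P.~Hall~\cite{Ha54} there are only countably many finitely generated
metabelian groups.  The first uncountable genus was found by
Pyber~\cite{Py04}, and further ones are due to
Nekrashevych~\cite{Ne14} and to Bridson and Reid~\cite{BrRe25}.  None
of these consists of soluble groups.  Nikolov and Segal~\cite{NiSe21}
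gave soluble examples, which are $4$-generated, have derived
length~$4$ and contain elements of finite order.  They raised the
question whether the remaining case can occur.

\begin{problem}[Nikolov, Segal] \label{prob:NS}
  Can a genus of finitely generated soluble groups of derived
  length~$3$ be uncountable?
\end{problem}

To the best of our knowledge, the examples of~\cite{NiSe21} have not
been improved upon in the meantime.  We show that the answer is yes,
already for groups that differ from a metabelian group only by their
centre.

\begin{theorem} \label{thm:main}
  There are $2$-generated, torsion-free, residually finite groups
  $G_S$, indexed by the subsets $S \subseteq \N$, with the following
  properties.
  \begin{enumerate}
  \item Each $G_S$ is a central extension of $C_\infty \wr C_\infty$.
    It has derived length~$3$, and $[G_S,G_S]$ is nilpotent of
    class~$2$.
  \item All the groups $G_S$ have the same finite quotients.
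  \item If $S \ne S'$, then $G_S \not\cong G_{S'}$.
  \item The word problem of $G_S$ is Turing equivalent to~$S$.
  \end{enumerate}
\end{theorem}

Neither the derived length nor the number of generators can be
lowered.  Hall's theorem and Theorem~\ref{thm:main} leave no gap among
the varieties $\mathcal{N}_\mathbf{c}$ of polynilpotent groups.  Here
$\mathbf{c} = (c_1,\ldots,c_l) \in \N^l$, and $G$ lies in
$\mathcal{N}_\mathbf{c}$ if
$\gamma_{c_l+1}( \cdots \gamma_{c_1+1}(G) \cdots) = 1$.

\begin{theorem} \label{thm:varieties}
  Let $l \in \N$ and $\mathbf{c} \in \N^l$.  The variety
  $\mathcal{N}_\mathbf{c}$ contains an uncountable genus if and only
  if $l \ge 3$, or $l = 2$ and $c_2 \ge 2$.  The variety of
  centre-by-$\mathcal{N}_\mathbf{c}$ groups contains an uncountable
  genus if and only if $l \ge 2$.
\end{theorem}

The idea behind Theorem~\ref{thm:main} comes from the work of Klopsch,
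Mendon\c{c}a and Petschick~\cite[Prop.~4.1]{KMP22} on the Magnus
property.  They identify the base group of $C_\infty \wr C_\infty$
with $\Z[T^{\pm 1}]$ and multiply it by a polynomial that is
invertible modulo $T^p-1$ without being congruent to a power of~$T$.
In this way they obtain two elements with the same normal closure that
are not related by conjugation.  We apply such a cyclotomic unit to
the commutator map of a central extension, and we do so independently
at infinitely many primes.  A finite quotient sees only finitely many
of the primes, and there the twist is undone by changing one
generator.  No automorphism of $C_\infty \wr C_\infty$ can undo it,
because the units of $\Z[T^{\pm 1}]$ are just $\pm T^j$.  The
underlying central extensions are those of Hall~\cite{Ha54}, and
arithmetic of commutative rings was already used to vary a group
within its genus by Baumslag~\cite{Ba74} and Pickel~\cite{Pi74}.

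One may hope to tell the members of a genus apart by their first-order
theories, or to find that they share their large-scale geometry.  By
twisting modules instead of commutator maps, we show that both hopes
fail at once.

\begin{theorem} \label{thm:geometry}
  There is a family of $2^{\aleph_0}$ torsion-free, residually finite
  groups of derived length~$3$, all of them quotients of the
  $3$-generated group $C_\infty \wr (C_\infty \wr C_\infty)$, such
  that any two members of the family
  \begin{enumerate}
  \item have the same finite quotients,
  \item are elementarily equivalent, and
  \item are not quasi-isometric.
  \end{enumerate}
\end{theorem}

As in~\cite{NiSe21}, these groups are built from cyclic submodules of
a product of permutation modules.  Controlling the geometry through
the distance between marked points is an idea taken from the diagonal
products of Brieussel and Zheng~\cite{BrZh21}, and our lower bound for
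F{\o}lner functions is in the spirit of Erschler~\cite{Er03}.  For
part~(2) we use a measure-theoretic form of Osin's zero-one
law~\cite{Os21}.  Uncountably many quasi-isometry classes of soluble
groups of derived length~$3$ were known before, for instance
from~\cites{BrZh21,MOW21}; the new feature is that they occur within
one genus and one first-order theory.

Our constructions rely on relations of unbounded length, and they
leave the following question open.

\begin{problem}
  Can a finitely presented, residually finite, soluble group have
  uncountable genus?
\end{problem}

\medskip

\noindent \emph{Notation.}  Our conventions are $\N = \{1,2,\ldots\}$,
$x^y = y^{-1}xy$ and $[x,y] = x^{-1}y^{-1}xy$.  Modules are right
modules.  The ring $R = \Z[T^{\pm 1}]$ carries the involution
$f \mapsto \bar f$ given by $\bar T = T^{-1}$.  We regard
$C_\infty \wr C_\infty$ as $\langle t \rangle \ltimes R$, where $t$
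acts as multiplication by~$T$.

One sequence of primes is fixed for the whole paper.  We put
$p_1 = 11$ and
\[
  q_i = p_1 p_2 \cdots p_{i-1} \qquad (\text{so that } q_1 = 1),
\]
and for $i \ge 2$ we let $p_i$ be the least prime greater
than~$q_i^{\,3}$.

\section{Preliminaries and auxiliary results}

We begin with the unit that is used for twisting.  It is
\[
  u = T^{-1} - 1 + T \in R, \qquad \text{with $\bar u = u$ and $u(1) = 1$.}
\]

\begin{lemma} \label{lem:unit}
  For every prime $p \ge 5$, the element $u$ is invertible
  modulo~$T^p-1$.
\end{lemma}

\begin{proof}
  Otherwise some maximal ideal of $R$ contains $u$ and $T^p-1$.  Since
  $u$ divides $T^6-1$ and $\gcd(6,p) = 1$, this ideal contains $T-1$.
  Hence it contains $u(1) = 1$, which is absurd.
\end{proof}

Units that are prescribed at finitely many primes can be combined into
a single polynomial that is invertible in any given finite quotient
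of~$R$.

\begin{lemma} \label{lem:glue}
  Let $r \in \N$.  For $1 \le i \le r$, let $f_i \in R$ be invertible
  modulo $T^{p_i}-1$, with $f_i(1) = 1$.  Let $I$ be an ideal of
  finite index in~$R$.  Then there is an element $f \in R$ that is
  invertible modulo $I$ and satisfies $f \equiv f_i$ modulo
  $T^{p_i}-1$ for $1 \le i \le r$.
\end{lemma}

\begin{proof}
  For distinct primes $p,p'$ the elements $T^p-1$ and $T^{p'}-1$
  generate the ideal $(T-1)R$.  Thus the ideals generated by the
  polynomials $\Phi_{p_i} = (T^{p_i}-1)/(T-1)$ are pairwise comaximal.
  Write $f_i = 1 + (T-1) g_i$, and choose $g \in R$ with
  $g \equiv g_i$ modulo $\Phi_{p_i}$ for all~$i$.  Then
  $f_0 = 1 + (T-1) g$ satisfies the required congruences.

  Let $J$ be the ideal generated by $\prod_{i=1}^r (T^{p_i}-1)$, and
  let $J'$ be the product of the finitely many maximal ideals that
  contain $I$ but not~$J$.  As $J + J' = R$, we find $f \in R$ with
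  $f \equiv f_0$ modulo $J$ and $f \equiv 1$ modulo~$J'$.  A maximal
  ideal that contains $I$ contains either $J'$ or one of the elements
  $T^{p_i}-1$.  In neither case does it contain~$f$.
\end{proof}

The remaining lemmata are needed only for Theorem~\ref{thm:geometry}.
Both are known, and we include the short proofs.  Let $G$ be an
amenable group with a finite generating set~$X$.  A non-empty finite
set $Y \subseteq G$ is \emph{$n$-invariant} if
$\lvert Yx \smallsetminus Y \rvert \le \lvert Y \rvert / n$ for all
$x \in X$.  The \emph{F{\o}lner function} $\Fol_G(n)$ is the least
size of an $n$-invariant set.  If $Y$ is $n$-invariant and $g \in G$
has word length at most~$\ell$, the triangle inequality gives
\begin{equation} \label{equ:triangle}
  \lvert Yg \smallsetminus Y \rvert \le \ell \, \lvert Y \rvert / n.
\end{equation}

\begin{lemma} \label{lem:qi}
  Let $G$ and $G'$ be quasi-isometric, finitely generated, amenable
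  groups.  Then there is $C \in \N$ such that
  $\Fol_G(n) \le C \Fol_{G'}(Cn)$ for all $n \in \N$.
\end{lemma}

\begin{proof}
  Let $\theta \colon G \to G'$ be a quasi-isometry with $D$-dense
  image.  Given an $m$-invariant set $Y' \subseteq G'$, let $Y$ be the
  set of all $g \in G$ for which $\theta(g)$ has distance at most $D$
  from~$Y'$.  The fibres of $\theta$ have bounded size, so
  $\lvert Y' \rvert / C_0 \le \lvert Y \rvert \le C_0 \lvert Y' \rvert$
  for a constant $C_0$ that does not depend on~$Y'$.

  Suppose that $y \in Y$ and $yx \notin Y$ for a generator~$x$.  Then
  $\theta(yx)$ lies outside $Y'$, but at bounded distance from it.
  Hence $\theta(yx)$ lies at bounded distance from an element of $Y'$
  with a neighbour outside~$Y'$.  It follows that
  $\lvert Yx \smallsetminus Y \rvert \le C_1 \lvert Y' \rvert / m$ for
  another such constant~$C_1$.  Any integer
  $C \ge \max \{ C_0, C_0C_1 \}$ has the required property.
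\end{proof}

\begin{lemma} \label{lem:entropy}
  Let $g_1, \ldots, g_d$ be a basis of a free abelian subgroup of a
  group~$G$.  Let $Y \subseteq G$ be a non-empty finite set with
  $\lvert Y g_j \smallsetminus Y \rvert \le \lvert Y \rvert / 2$ for
  $1 \le j \le d$.  Then $\lvert Y \rvert \ge 2^{d/2}$.
\end{lemma}

\begin{proof}
  We follow the usual proof of Han's inequality.  Let $y$ be uniformly
  distributed on~$Y$, let $\Ent$ denote entropy to the base~$2$, and
  put $L_j = \langle g_1, \ldots, g_j \rangle$ for $0 \le j \le d$.
  The coset $y \langle g_j \rangle$ determines $yL_j$, and together
  with $y L_{j-1}$ it determines~$y$.  The chain rule therefore yields
  \[
    \log_2 \lvert Y \rvert \ge \sum_{j=1}^d \Ent( yL_{j-1} \mid yL_j )
    \ge \sum_{j=1}^d \Ent \big( yL_{j-1} \mid y \langle g_j \rangle \big)
    = \sum_{j=1}^d \Ent \big( y \mid y \langle g_j \rangle \big).
  \]
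  The $j$th term of the last sum is the expected value of
  $\log_2 \lvert Y \cap y \langle g_j \rangle \rvert$.  It is at least
  $1/2$, because $yg_j \in Y$ with probability at least~$1/2$.
\end{proof}

\section{Centre-by-metabelian groups}

This section contains the proofs of Theorems~\ref{thm:main}
and~\ref{thm:varieties}.  We first recall Hall's central extensions in
a convenient form.

Let $Z$ be a torsion-free abelian group, written additively.  Call an
additive map $\varphi \colon R \to Z$ \emph{skew} if
$\varphi(\bar f) = - \varphi(f)$ for all $f \in R$.  Given such a map,
let $\beta \colon R \times R \to Z$ be the bi-additive map with
$\beta(T^i,T^j) = \varphi(T^{j-i})$ for $i < j$ and
$\beta(T^i,T^j) = 0$ for $i \ge j$.  The rule
\[
  (f,z) (g,z') = \big( f+g, \, z + z' + \beta(f,g) \big)
\]
turns $R \times Z$ into a group~$N$, and $(f,z)^t = (Tf,z)$ defines an
automorphism of~$N$.  We put
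\[
  G(\varphi) = \langle t \rangle \ltimes N \qquad \text{and} \qquad
  a = (1,0) \in N,
\]
and we identify $Z$ with $\{0\} \times Z$.

\begin{lemma} \label{lem:hall}
  The group $G(\varphi)$ is torsion-free, its centre is~$Z$, and
  $G(\varphi)/Z \cong C_\infty \wr C_\infty$.  In $N$ we have
  \begin{equation} \label{equ:comm}
    \big[ (f,z), (g,z') \big] = \varphi(\bar f g).
  \end{equation}
  Moreover, $G(\varphi)$ is defined on the generators $a$, $t$ and $Z$
  by the relations of~$Z$, the relations that make $Z$ central, and
  the relations $[a, a^{t^k}] = \varphi(T^k)$ for $k \in \N$.
\end{lemma}

\begin{proof}
  The first sentence holds because $C_\infty \wr C_\infty$ is
  torsion-free and has trivial centre.  The commutator
  in~\eqref{equ:comm} equals $\beta(f,g) - \beta(g,f)$.  This agrees
  with $\varphi(\bar f g)$ for $f = T^i$ and $g = T^j$, hence in
  general.  Using the stated relations, every word can be rewritten as
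  a power of~$t$, followed by an ordered product of powers of the
  elements $a^{t^j}$, followed by an element of~$Z$.  Distinct
  expressions of this shape represent distinct elements
  of~$G(\varphi)$.
\end{proof}

Now we choose the skew maps.  For $i \in \N$ put $m_i = (p_i-1)/2$,
and let $\psi_i \colon R \to \Z$ be the additive map given by
\[
  \psi_i(T^k) =
  \begin{cases}
    \phantom{-}1 & \text{if $k \equiv m_i \pmod{p_i}$,} \\
    -1 & \text{if $k \equiv -m_i \pmod{p_i}$,} \\
    \phantom{-}0 & \text{otherwise.}
  \end{cases}
\]
It is skew, and it vanishes on the ideal $(T^{p_i}-1)R$.  For
$S \subseteq \N$ we set
\[
  (u_{S,i}, \, d_{S,i}) =
  \begin{cases}
    (u, \, m_i-2) & \text{if $i \in S$,} \\
    (1, \, m_i) & \text{if $i \notin S$,}
  \end{cases}
  \qquad \text{and} \qquad
  \varphi_{S,i}(f) = \psi_i( u_{S,i}^{\,2} \, f ).
\]
Since $\bar u = u$, the map $\varphi_{S,i}$ is again skew, and it
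vanishes on $(T^{p_i}-1)R$.  From
$u^2 = T^{-2} - 2T^{-1} + 3 - 2T + T^2$ we read off that
\begin{equation} \label{equ:gap}
  \varphi_{S,i}(T^k) = 0 \quad \text{for $\lvert k \rvert < d_{S,i}$},
  \qquad \text{and} \qquad \varphi_{S,i}(T^{d_{S,i}}) = 1.
\end{equation}
By the choice of the primes, the numbers $d_{S,i}$ increase strictly
with~$i$, they satisfy $d_{S,i} \ge m_i - 2 \ge q_i$, and
$d_{S,i}/q_i \to \infty$.

Let $Z$ be free abelian with basis $z_1, z_2, \ldots$.
By~\eqref{equ:gap}, the sum
\[
  \varphi_S(f) = \sum\nolimits_{i \in \N} \varphi_{S,i}(f) \, z_i
\]
has finitely many non-zero terms for each $f \in R$.  We define
$G_S = G(\varphi_S)$.

\begin{example}
  For $p_1 = 11$ the inverse of $u$ modulo $T^{11}-1$ is
  \[
    -1 + (T^2 + T^{-2}) + (T^3 + T^{-3}) - (T^5 + T^{-5}).
  \]
  For $k = 0,1,\ldots,10$, the exponent of $z_1$ in $[a,a^{t^k}]$ runs
  through
  \begin{align*}
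    & 0,\, 0,\, 0,\, 0,\, 0,\, 1,\, -1,\, 0,\, 0,\, 0,\, 0
    && \text{if $1 \notin S$,} \\
    & 0,\, 0,\, 0,\, 1,\, -3,\, 5,\, -5,\, 3,\, -1,\, 0,\, 0
    && \text{if $1 \in S$.}
  \end{align*}
  The two rows define isometric alternating forms on
  $R/(T^{11}-1)R$.  Nevertheless, $a$ first fails to commute with
  $a^{t^k}$ at $k=5$ in one case and at $k=3$ in the other.
\end{example}

The basis elements of $Z$ can be recovered one at a time from
commutators.

\begin{lemma} \label{lem:isolate}
  Let $S \subseteq \N$ and $i,n \in \N$, and write $d = d_{S,i}$.  If
  $n q_i \le d$, then
  \[
    z_i = \varphi_S(T^d) - \varphi_S(T^{d - n q_i}).
  \]
  Consequently, for every $k \in \N$,
  \begin{equation} \label{equ:filtration}
    \big\langle \varphi_S(T), \varphi_S(T^2), \ldots, \varphi_S(T^k)
    \big\rangle = \langle z_j \mid d_{S,j} \le k \rangle.
  \end{equation}
\end{lemma}

\begin{proof}
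  We compare the coefficients of~$z_j$.  For $j < i$ they cancel,
  because $p_j$ divides~$q_i$.  For $j = i$ they are $1$ and~$0$, and
  for $j > i$ they both vanish, by~\eqref{equ:gap}.  The case $n=1$
  gives the inclusion $\supseteq$ in~\eqref{equ:filtration}, and
  \eqref{equ:gap} gives the other one.
\end{proof}

\begin{proposition} \label{prop:structure}
  The group $G_S$ is generated by $a$ and~$t$, and it is residually
  finite.  Its derived subgroup is nilpotent of class exactly~$2$.
\end{proposition}

\begin{proof}
  By \eqref{equ:comm} and~\eqref{equ:filtration}, the subgroup
  $\langle a,t \rangle$ contains~$Z$, so it equals~$G_S$.  The derived
  subgroup lies in~$N$, which has class at most~$2$, and its image in
  $R$ is $(T-1)R$.  For $d = d_{S,1}$, preimages of $T-1$ and
  $(T-1)T^{d-1}$ have the commutator
  \[
    \varphi_S \big( (2-T-T^{-1}) \, T^{d-1} \big) = -z_1 \ne 0.
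  \]

  Since $C_\infty \wr C_\infty$ is residually finite, it remains to
  detect a given element $z \in Z \smallsetminus \{0\}$ in a finite
  quotient.  Choose $i \in \N$ and an odd prime $\ell$ that does not
  divide the coefficient of $z_i$ in~$z$.  The set
  $R/(\ell, T^{p_i}-1) \times \Z/\ell\Z$ is a finite group under
  \[
    (f,x)(g,x') = \big( f+g, \, x + x' + \tfrac12
    \varphi_{S,i}(\bar f g) \big),
  \]
  and the commutator of $(f,x)$ and $(g,x')$ is
  $(0,\varphi_{S,i}(\bar f g))$.  Extend this group by the
  automorphism $(f,x) \mapsto (Tf,x)$, which has order~$p_i$.  By
  Lemma~\ref{lem:hall}, there is a homomorphism from $G_S$ to the
  extension that sends $t$ to this automorphism, $a$ to $(1,0)$, $z_i$
  to $(0,1)$ and all other $z_j$ to the identity.  It does not
  kill~$z$.
\end{proof}

The next two propositions show that the twist by $u$ is invisible in
finite quotients, but visible in the group itself.

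\begin{proposition} \label{prop:same}
  Let $S,S' \subseteq \N$.  Then every finite quotient of $G_S$ is a
  quotient of~$G_{S'}$.
\end{proposition}

\begin{proof}
  Let $\pi \colon G_S \to Q$ be an epimorphism onto a finite group,
  and let $n$ be the order of~$\pi(t)$.  The image of
  $\varphi_S(T^k) = [a,a^{t^k}]$ under $\pi$ depends only on $k$
  modulo~$n$.  Since $d_{S,i}/q_i \to \infty$, Lemma~\ref{lem:isolate}
  provides $r \in \N$ such that
  \begin{equation} \label{equ:die}
    \pi(z_i) = 1 \qquad \text{for all $i > r$.}
  \end{equation}

  The finite group $\pi(N)/\pi(Z)$ is a quotient of $N/Z = R$ on which
  $t$ acts.  Thus it has the form $R/I$ for an ideal $I$ of finite
  index.  By Lemma~\ref{lem:unit}, there are elements $f_i \in R$ with
  $u_{S,i} f_i \equiv u_{S',i}$ modulo $T^{p_i}-1$.  They are
  invertible modulo $T^{p_i}-1$ and satisfy $f_i(1) = 1$.  Hence
  Lemma~\ref{lem:glue} yields $f \in R$, invertible modulo~$I$, with
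  \[
    u_{S,i} \, f \equiv u_{S',i} \pmod{T^{p_i}-1} \qquad \text{for
      $1 \le i \le r$.}
  \]
  The involution fixes $u$ and preserves the ideal $(T^{p_i}-1)R$, so
  the same congruences hold for~$\bar f$.  For $1 \le i \le r$ and
  $k \in \Z$ we deduce that
  \[
    \varphi_{S,i}(\bar f f \, T^k) = \psi_i \big( u_{S,i}^{\,2} \,
    \bar f f \, T^k \big) = \psi_i \big( u_{S',i}^{\,2} \, T^k \big) =
    \varphi_{S',i}(T^k).
  \]
  Put $a' = (f,0) \in N$.  Together with \eqref{equ:comm}
  and~\eqref{equ:die}, this shows that
  \[
    \pi \big( [a', (a')^{t^k}] \big) = \pi \big( \varphi_S(\bar f f \,
    T^k) \big) = \pi \big( \varphi_{S'}(T^k) \big).
  \]
  By Lemma~\ref{lem:hall}, the assignments $a \mapsto \pi(a')$,
  $t \mapsto \pi(t)$ and $z_i \mapsto \pi(z_i)$ extend to a
  homomorphism $G_{S'} \to Q$.  Its image contains $\pi(t)$
  and~$\pi(Z)$.  It also contains $\pi(N)$, because $f$ generates the
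  $R$-module $R/I$.  Thus the homomorphism is onto.
\end{proof}

\begin{proposition} \label{prop:distinct}
  If $G_S \cong G_{S'}$, then $S = S'$.
\end{proposition}

\begin{proof}
  An isomorphism $\theta \colon G_S \to G_{S'}$ maps centre onto
  centre, so it induces an automorphism of
  $C_\infty \wr C_\infty = \langle t \rangle \ltimes R$.  This
  automorphism preserves~$R$, which is the centraliser of the derived
  subgroup.  Hence $\theta(t) \in t^\varepsilon N$ with
  $\varepsilon \in \{1,-1\}$, and $\theta(a) = (f,z)$ for suitable
  $f \in R$ and $z \in Z$.  As $R$ is the normal closure of the image
  of~$a$, we have $fR = R$.  Therefore $f = \pm T^j$ for some
  $j \in \Z$, and $\bar f f = 1$.  Now \eqref{equ:comm} gives
  \[
    \theta \big( \varphi_S(T^k) \big) = \varphi_{S'} ( \bar f f \,
    T^{\varepsilon k} ) = \varepsilon \, \varphi_{S'}(T^k) \qquad
    \text{for all $k \in \N$.}
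  \]
  By comparing ranks in~\eqref{equ:filtration}, we see that for each
  $k$ the sets $\{ j \mid d_{S,j} \le k \}$ and
  $\{ j \mid d_{S',j} \le k \}$ have the same size.  Thus
  $d_{S,j} = d_{S',j}$ for all~$j$, which means that $S = S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:hall} and Propositions~\ref{prop:structure},
  \ref{prop:same} and~\ref{prop:distinct} cover everything except~(4).
  The sequence of primes $p_i$ is computable.  With an oracle for $S$
  one can therefore evaluate $\varphi_S$ and multiply in~$G_S$, and so
  solve the word problem.  Conversely, comparing coefficients as in
  Lemma~\ref{lem:isolate} shows that, for $k = m_i - 2$,
  \[
    i \in S \quad \Longleftrightarrow \quad [a, a^{t^k}] \ne
    [a, a^{t^{k-q_i}}] \ \text{ in $G_S$.} \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
  The groups $G_S$ are centre-by-metabelian, so they are
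  centre-by-$\mathcal{N}_\mathbf{c}$ whenever $l \ge 2$.  They have
  derived length~$3$, so they lie in $\mathcal{N}_\mathbf{c}$ whenever
  $l \ge 3$.  Their derived subgroups have class~$2$, so they also lie
  in $\mathcal{N}_{(c_1,c_2)}$ whenever $c_2 \ge 2$.

  In all remaining cases the variety consists of abelian-by-nilpotent
  groups.  By Hall's theorem~\cite{Ha54}, finitely generated groups of
  this kind satisfy the maximal condition on normal subgroups.  Hence
  the relatively free groups of finite rank have only countably many
  quotients, and the variety contains only countably many isomorphism
  classes of finitely generated groups.
\end{proof}

\section{Elementarily equivalent groups with the same finite quotients}

We turn to Theorem~\ref{thm:geometry}.  This time we twist by a unit
$T^{k_i}$ at the prime~$p_i$.  Finitely many of these units always
come from a single unit of~$R$, but in general the whole sequence does
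not.

Write $W = C_\infty \wr C_\infty = \langle b,t \rangle$, with base
group freely generated, as an abelian group, by the elements
$b_j = b^{t^j}$, $j \in \Z$.  Let $P_0 = R$ be the $W$-module on which
$b$ acts trivially and $t$ acts as multiplication by~$T$.  For
$i \in \N$, let $P_i$ be the free abelian group on the symbols
$(x,y)_i$, where $x,y \in \Z/p_i\Z$.  It is a permutation module for
$W$ via
\[
  (x,y)_i \cdot t = (x+1,y)_i, \qquad (x,y)_i \cdot b_j =
  \begin{cases}
    (x,y+1)_i & \text{if $x \equiv j \pmod{p_i}$,} \\
    (x,y)_i & \text{otherwise.}
  \end{cases}
\]
Let $V_i \le P_i$ be the submodule with $\Z$-basis
\begin{equation} \label{equ:basis}
  (x,y)_i - (x,0)_i, \qquad x, y \in \Z/p_i\Z, \quad y \ne 0,
\end{equation}
and put $V = \bigoplus_{i \in \N} V_i$.

Our parameter space is the compact group
$\K = \prod_{i \in \N} \Z/p_i\Z$, with Haar probability measure~$\mu$.
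We represent the coordinates of $\kk = (k_i)_i \in \K$ by integers
with $\lvert k_i \rvert < p_i/2$.  Then
\begin{equation} \label{equ:small}
  j \not\equiv k_i \pmod{p_i} \qquad \text{for all $j \in \Z$ with
    $\lvert j \rvert < \lvert k_i \rvert$.}
\end{equation}
For $\kk \in \K$ we define
\[
  e = e_\kk = \big( 1, (k_1,0)_1, (k_2,0)_2, \ldots \big) \in
  \prod\nolimits_{i \ge 0} P_i, \quad M_\kk = e \cdot \Z W, \quad
  H_\kk = W \ltimes M_\kk.
\]
The group $H_\kk$ is generated by $e$, $b$ and~$t$, and word lengths
will refer to these generators.  It is a torsion-free quotient of
$C_\infty \wr W$, so it has derived length at most~$3$.  It is
residually finite, because it embeds into the product of the
residually finite groups $W \ltimes P_i$, $i \ge 0$.  Indeed,
$W \ltimes P_0 \cong \Z^2 \wr C_\infty$, and for $i \ge 1$ the group
$W$ acts on the lattice $P_i$ through a finite quotient.

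For $r \in \N$, let $M_\kk^{(r)}$ be the projection of $M_\kk$ to
$P_0 \oplus \cdots \oplus P_r$.

\begin{lemma} \label{lem:shift}
  Let $\kk, \kk' \in \K$ and $r \in \N$.  Then
  $M_\kk^{(r)} \cong M_{\kk'}^{(r)}$.  Furthermore,
  $M_\kk \cong M_{\kk + \mathbf{1}}$, where
  $\mathbf{1} = (1,1,\ldots) \in \K$.
\end{lemma}

\begin{proof}
  For $d \in \Z$, the element $e_\kk \cdot t^d$ generates $M_\kk$, and
  it differs from $e_{\kk + d \mathbf{1}}$ only in its
  $P_0$-coordinate~$T^d$.  Multiplying this coordinate by $T^{-d}$
  gives an isomorphism $M_\kk \to M_{\kk + d\mathbf{1}}$ that is
  compatible with the projections.  By the Chinese remainder theorem,
  we can choose $d$ so that $\kk + d\mathbf{1}$ and $\kk'$ agree in
  their first $r$ coordinates.
\end{proof}

We mostly work with parameters from the closed set
\[
  \K_0 = \{ \kk \in \K \mid \lvert k_i \rvert \ge q_i^{\,2} \text{ for
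    all $i \in \N$} \}.
\]
It has measure $\prod_i \big( 1 - (2q_i^{\,2}-1)/p_i \big)$, which is
positive because $p_i > q_i^{\,3}$.  For $\kk \in \K_0$ we note that
\begin{equation} \label{equ:later}
  \lvert k_l \rvert > p_i \qquad \text{whenever $l > i$.}
\end{equation}
The following lemma takes over the role of Lemma~\ref{lem:isolate}.

\begin{lemma} \label{lem:isolate-2}
  Let $\kk \in \K_0$.  For $i \in \N$, the module $V_i$ is generated
  by $v_i = (k_i,1)_i - (k_i,0)_i$, and
  \begin{equation} \label{equ:vi}
    v_i = e \cdot b_{k_i} - e \cdot b_{k_i + n q_i} \qquad \text{for
      all $n \in \N$ with $n q_i < p_i/2$.}
  \end{equation}
  The kernel of the projection $M_\kk \to P_0$ is equal to~$V$.
\end{lemma}

\begin{proof}
  The translates of $v_i$ are the elements $(x,y+1)_i - (x,y)_i$, and
  these span~$V_i$.  The two elements of $W$ in~\eqref{equ:vi} act in
  the same way on $P_l$ for $0 \le l < i$.  The first one moves
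  $(k_i,0)_i$ to $(k_i,1)_i$, and the second one fixes it.  Both
  subscripts have absolute value less than~$p_i$.  Hence, by
  \eqref{equ:small} and~\eqref{equ:later}, both elements fix
  $(k_l,0)_l$ for $l > i$.  This proves~\eqref{equ:vi}, and the case
  $n=1$ shows that $V \subseteq M_\kk$.

  By~\eqref{equ:small}, each $b_j$ moves only finitely many
  coordinates of~$e$, so that $e \cdot (b_j - 1) \in V$.  Thus the
  base group of $W$ acts trivially on $M_\kk/V$.  This quotient is
  therefore a cyclic $R$-module that maps onto $P_0 = R$, and such a
  map is injective.
\end{proof}

\begin{proposition} \label{prop:same-2}
  The groups $H_\kk$, $\kk \in \K_0$, all have the same finite
  quotients.
\end{proposition}

\begin{proof}
  Let $\kk,\kk' \in \K_0$, and let $Q$ be a finite quotient of $H_\kk$
  in which $t$ has order~$n$.  Then $b_{k_i}$ and $b_{k_i+nq_i}$ have
  the same image in~$Q$.  Since $p_i/q_i \to \infty$,
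  Lemma~\ref{lem:isolate-2} provides $r \in \N$ such that $V_i$ has
  trivial image in $Q$ for all $i > r$.  By the same lemma,
  $\bigoplus_{i > r} V_i$ is the kernel of $M_\kk \to M_\kk^{(r)}$.
  Hence $Q$ is a quotient of $W \ltimes M_\kk^{(r)}$.  By
  Lemma~\ref{lem:shift}, this group is isomorphic to
  $W \ltimes M_{\kk'}^{(r)}$, which is a quotient of~$H_{\kk'}$.
\end{proof}

Next we show that the F{\o}lner function of $H_\kk$ jumps near each of
the numbers~$\lvert k_i \rvert$.

\begin{proposition} \label{prop:folner}
  Let $\kk \in \K_0$ and $i \in \N$, and put
  $\kappa = \lvert k_i \rvert$.
  \begin{enumerate}
  \item If $q_i^{\,2} \le n \le \kappa$, then
    $\Fol_{H_\kk}(n) \le n^{6n}$.
  \item We have $\Fol_{H_\kk}(52 \kappa) \ge 2^{\kappa^2/2}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) The set
  \[
    Y_W = \big\{ b_0^{\,s_0} \cdots b_{n-1}^{\,s_{n-1}} \, t^{-j} \mid
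    0 \le s_0, \ldots, s_{n-1}, j < n \big\} \subseteq W
  \]
  has $n^{n+1}$ elements.  It is $n$-invariant with respect to $b$
  and~$t$, because $t^{-j} b = b_j t^{-j}$.  Let $\mathcal{B}$ consist
  of the elements $e \cdot t^j$, $0 \le j < n$, and of the
  bases~\eqref{equ:basis} of $V_1, \ldots, V_{i-1}$.  This is a
  linearly independent subset of $M_\kk$ with at most
  $n + q_i^{\,2} \le 2n$ elements.  Let $Y_M$ be the set of linear
  combinations of $\mathcal{B}$ with coefficients in
  $\{0,1,\ldots,in-1\}$.  We claim that $Y = Y_M Y_W \subseteq H_\kk$
  is $n$-invariant.

  Only the generator $e$ needs attention.  For $m \in Y_M$ and
  $w \in Y_W$ we have $m w \, e = (m + e \cdot w^{-1}) \, w$.  Write
  $w^{-1} = t^j g$ with $0 \le j < n$ and
  $g \in \langle b_0, \ldots, b_{n-1} \rangle$.  For $l \ge i$ we have
  $n \le \lvert k_l \rvert$, so $g$ fixes $(k_l+j,0)_l$
  by~\eqref{equ:small}.  For $1 \le l < i$, the element $g$ moves
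  $(k_l+j,0)_l$ to some $(k_l+j,y)_l$.  Hence $e \cdot w^{-1}$ is the
  sum of $e \cdot t^j$ and at most one element of $\mathcal{B}$ from
  each of $V_1, \ldots, V_{i-1}$.  For fixed~$w$, the proportion of
  elements $m \in Y_M$ with $m + e \cdot w^{-1} \notin Y_M$ is thus at
  most $i/(in) = 1/n$.  This proves the claim.  Finally,
  $i \le q_i^{\,2} \le n$ gives
  $\lvert Y \rvert \le n^{n+1} (n^2)^{2n} \le n^{6n}$.

  \smallskip

  (2) The conjugate of $e$ by $b_j$ has word length at most
  $4 \lvert j \rvert + 3$.  We apply \eqref{equ:vi} with $n=1$.  As
  $q_i \le \kappa$, it shows that $v_i$ has length at most
  $12 \kappa + 6 \le 18 \kappa$.  For $0 \le x,y < \kappa$, the
  element $b_{k_i}^{\,y} t^x = t^{-k_i} b^y t^{k_i + x}$ has length at
  most~$4\kappa$.  Consequently the elements
  \[
    v_i \cdot b_{k_i}^{\,y} t^x = (k_i+x,y+1)_i - (k_i+x,y)_i, \qquad
    0 \le x,y < \kappa,
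  \]
  have length at most $26\kappa$ in~$H_\kk$.  Since $\kappa < p_i$,
  they form a basis of a free abelian subgroup of rank~$\kappa^2$.
  By~\eqref{equ:triangle}, every $52\kappa$-invariant set satisfies
  the hypothesis of Lemma~\ref{lem:entropy} for this basis.
\end{proof}

\begin{proposition} \label{prop:not-qi}
  Let $\kk,\kk' \in \K_0$, and suppose that the ratios
  $\lvert k_i' \rvert / \lvert k_i \rvert$, $i \in \N$, are unbounded.
  Then $H_\kk$ and $H_{\kk'}$ are not quasi-isometric.
\end{proposition}

\begin{proof}
  Assume that they are, and let $C$ be the constant from
  Lemma~\ref{lem:qi}.  For infinitely many $i$, the number
  $\kappa = \lvert k_i \rvert$ satisfies
  $q_i^{\,2} \le 52 C \kappa \le \lvert k_i' \rvert$.  For these~$i$,
  Proposition~\ref{prop:folner} yields
  \[
    2^{\kappa^2/2} \le \Fol_{H_\kk}(52\kappa) \le
    C \Fol_{H_{\kk'}}(52 C \kappa) \le C \, (52 C \kappa)^{312 C \kappa}.
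  \]
  This fails when $\kappa$ is large, and $\kappa \ge q_i^{\,2}$ tends
  to infinity with~$i$.
\end{proof}

\begin{example}
  For each real number $s$ with $2 \le s \le 5/2$, the integers
  $k_i = \lfloor q_i^{\,s} \rfloor$ define a point of~$\K_0$.  By
  Propositions~\ref{prop:same-2} and~\ref{prop:not-qi}, the
  corresponding groups form an explicit continuum of pairwise
  non-quasi-isometric groups in one genus.
\end{example}

To control the first-order theory as well, we choose the parameter at
random.

\begin{proposition} \label{prop:zero-one}
  There is a Borel set $\K_1 \subseteq \K$ with $\mu(\K_1) = 1$ such
  that the groups $H_\kk$, $\kk \in \K_1$, are pairwise elementarily
  equivalent.
\end{proposition}

\begin{proof}
  Let $F$ be the free group on $e$, $b$ and~$t$.  For $w \in F$, the
  set of all $\kk \in \K$ with $w = 1$ in $H_\kk$ is closed, because
  the image of $w$ in $W \ltimes P_i$ depends only on~$k_i$.  Consider
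  a first-order formula whose free variables have been replaced by
  elements of~$F$.  By induction on the formula, the set of all $\kk$
  for which it holds in $H_\kk$ is Borel.  Indeed, $F$ maps onto
  $H_\kk$, so a quantifier amounts to a union or intersection over the
  countable set~$F$.

  In particular, each sentence $\sigma$ determines a Borel set
  $\K_\sigma = \{ \kk \mid H_\kk \models \sigma \}$.  By
  Lemma~\ref{lem:shift}, this set is invariant under translation
  by~$\mathbf{1}$.  Since $\mathbf{1}$ generates a dense subgroup
  of~$\K$, all non-trivial Fourier coefficients of the indicator
  function of $\K_\sigma$ vanish.  Hence
  $\mu(\K_\sigma) \in \{0,1\}$.  We take $\K_1$ to be the intersection
  of the countably many sets $\K_\sigma$ of measure~$1$.
\end{proof}

We use the following theorem of Mycielski~\cite{My67}.  Let $X$ be a
compact metrisable space with an atomless Borel probability measure,
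and let $\Omega \subseteq X \times X$ be a Borel set of full product
measure.  Then $X$ has a subset $X'$ of cardinality $2^{\aleph_0}$
such that $(x,x') \in \Omega$ for all distinct $x,x' \in X'$.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
  Choose $\kk,\kk' \in \K$ independently at random.  For fixed
  $A \in \N$, the events
  \[
    \lvert k_i \rvert \le \frac{p_i}{4A} \quad \text{and} \quad
    \lvert k_i' \rvert \ge \frac{p_i}{4}, \qquad i \in \N,
  \]
  are independent, and their probabilities tend to $1/(4A)$.  By the
  Borel--Cantelli lemma, almost surely infinitely many of them occur,
  for every $A \in \N$.

  Let $\Omega$ be the set of pairs of points of $\K_0 \cap \K_1$ for
  which the ratios $\lvert k_i' \rvert / \lvert k_i \rvert$ are
  unbounded.  By what we have just seen, $\Omega$ has full measure in
  $\K_0 \times \K_0$.  We apply Mycielski's theorem to $X = \K_0$,
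  with the measure $\mu/\mu(\K_0)$, and obtain a set
  $X' \subseteq \K_0 \cap \K_1$ of cardinality~$2^{\aleph_0}$.  The
  groups $H_\kk$, $\kk \in X'$, satisfy (1), (2) and~(3), by
  Propositions~\ref{prop:same-2}, \ref{prop:zero-one}
  and~\ref{prop:not-qi}.  They have derived length at most~$3$, and
  they are not metabelian because their genus is uncountable.
\end{proof}

\begin{thebibliography}{DFPR82}

\bibitem[Ba74]{Ba74} G.~Baumslag, \emph{Residually finite groups with
    the same finite images}, Compositio Math. \textbf{29} (1974),
  249--252.

\bibitem[BR25]{BrRe25} M.~R. Bridson and A.~W. Reid, \emph{Relatively
    hyperbolic groups, Grothendieck pairs, and uncountable profinite
    ambiguity among fibre products}, arXiv:2507.15009.

\bibitem[BZ21]{BrZh21} J.~Brieussel and T.~Zheng, \emph{Speed of
    random walks, isoperimetry and compression of finitely generated
    groups}, Ann. of Math. (2) \textbf{193} (2021), 1--105.

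\bibitem[DFPR82]{DFPR82} J.~D. Dixon, E.~W. Formanek, J.~C. Poland and
  L.~Ribes, \emph{Profinite completions and isomorphic finite
    quotients}, J. Pure Appl. Algebra \textbf{23} (1982), 227--231.

\bibitem[Er03]{Er03} A.~Erschler, \emph{On isoperimetric profiles of
    finitely generated groups}, Geom. Dedicata \textbf{100} (2003),
  157--171.

\bibitem[GPS80]{GPS80} F.~J. Grunewald, P.~F. Pickel and D.~Segal,
  \emph{Polycyclic groups with isomorphic finite quotients}, Ann. of
  Math. (2) \textbf{111} (1980), 155--195.

\bibitem[GZ11]{GrZa11} F.~Grunewald and P.~Zalesskii, \emph{Genus for
    groups}, J. Algebra \textbf{326} (2011), 130--168.

\bibitem[Ha54]{Ha54} P.~Hall, \emph{Finiteness conditions for soluble
    groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[KMP22]{KMP22} B.~Klopsch, L.~Mendon\c{c}a and J.~M. Petschick,
  \emph{Free polynilpotent groups and the Magnus property}, arXiv
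  preprint, August 2022.

\bibitem[MOW21]{MOW21} A.~Minasyan, D.~Osin and S.~Witzel,
  \emph{Quasi-isometric diversity of marked groups}, J. Topol.
  \textbf{14} (2021), 488--503.

\bibitem[My67]{My67} J.~Mycielski, \emph{Algebraic independence and
    measure}, Fund. Math. \textbf{61} (1967), 165--169.

\bibitem[Ne14]{Ne14} V.~Nekrashevych, \emph{An uncountable family of
    $3$-generated groups with isomorphic profinite completions},
  Internat. J. Algebra Comput. \textbf{24} (2014), 33--46.

\bibitem[NS21]{NiSe21} N.~Nikolov and D.~Segal, \emph{Constructing
    uncountably many groups with the same profinite completion}, New
  Zealand J. Math. \textbf{52} (2021), 765--771; arXiv:2107.08877.

\bibitem[Os21]{Os21} D.~Osin, \emph{A topological zero-one law and
    elementary equivalence of finitely generated groups}, Ann. Pure
  Appl. Logic \textbf{172} (2021), 102915.

\bibitem[Pi71]{Pi71} P.~F. Pickel, \emph{Finitely generated nilpotent
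    groups with isomorphic finite quotients}, Trans. Amer. Math. Soc.
  \textbf{160} (1971), 327--341.

\bibitem[Pi74]{Pi74} P.~F. Pickel, \emph{Metabelian groups with the
    same finite quotients}, Bull. Austral. Math. Soc. \textbf{11}
  (1974), 115--120.

\bibitem[Py04]{Py04} L.~Pyber, \emph{Groups of intermediate subgroup
    growth and a problem of Grothendieck}, Duke Math. J. \textbf{121}
  (2004), 169--188.

\end{thebibliography}

\end{document}
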